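\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathrm{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Rational Orthogonal Matrices and the Cospectrality Threshold of Random Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dense random graphs are expected to be determined by their spectra, while very sparse ones are not. Van de Berg and Van Werde showed that the giant component of $G(n,\lambda/n)$ typically has a cospectral mate up to $\lambda\approx\frac18\log n$, and a generalized cospectral mate up to $\lambda\approx\frac1{10}\log n$. They asked whether these constants are sharp. We show that neither is: generalized cospectral mates persist up to $\lambda=\frac14\log n+\frac32\log\log n$. For mates given by rational orthogonal matrices of bounded level, or by arbitrary switchings on at most $n/1000$ vertices, we prove that this is the exact threshold, and we find the limiting probability in the critical window. We also show that the $2$-core has no such mates once $\lambda$ exceeds a constant.
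\end{abstract}

\noindent\textbf{Key Words:} Graph spectra; Cospectral graphs; Random graphs; Level; Threshold.\\
\noindent\textbf{AMS Classification}: 05C50, 05C80

\section{Introduction}

A \emph{cospectral mate} of a graph $G$ is a graph that has the same adjacency spectrum as $G$ but is not isomorphic to it. The mate is \emph{generalized} if the two complements are cospectral as well. Haemers conjectured that almost all graphs have no cospectral mate; see \cite{DH,Hae}. This conjecture is open, but Xiang~\cite{Xiang} has recently proved its analogue for generalized mates. Trees behave in the opposite way: Schwenk~\cite{Sch} showed that almost all of them have a mate.

One may therefore ask at which density a random graph loses its mates. Write $p=\lambda/n$, and say that an event holds \emph{whp} if its probability tends to one as $n\to\infty$. By exchanging pendant trees, Van de Berg and Van Werde obtained the following result.

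\begin{theorem}[Van de Berg and Van Werde~\cite{BW}]\label{old1}
Suppose that $\liminf\lambda>1$ and $h(n)\to\infty$. The largest component of $G(n,p)$ whp has a cospectral mate if $\lambda\le\frac18\log n+\log\log n-h(n)$, and a generalized cospectral mate if $\lambda\le\frac1{10}\log n+\log\log n-h(n)$.
\end{theorem}

Results in the other direction restrict the orthogonal matrix that relates the two adjacency matrices. The \emph{level} of a rational matrix, a notion due to Wang and Xu~\cite{WX}, is the least common denominator of its entries. Wang and Zhao proved the next theorem for constant $p$, and it was observed in \cite{BW} that their proof covers a wider range. For dense graphs, Zhao~\cite{Zhao} also allows the denominators to grow with $n$.

\begin{theorem}[Wang and Zhao~\cite{WZ}; see \cite{BW}]\label{old2}
For every $\ell\ge2$ there is a constant $C$ such that, if $C\log n\le\lambda\le n/2$, then whp $G(n,p)$ has no cospectral mate through a rational orthogonal matrix of level $\ell$.
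\end{theorem}

Van de Berg and Van Werde asked whether a sharp transition takes place at the bounds of Theorem~\ref{old1}. They also conjectured that the $2$-core of the largest component whp has no mate when $\liminf\lambda>1$ and $\lambda\le n/2$. As evidence, they excluded switchings of bounded size for sparse graphs.

We answer their question in the negative for both kinds of mates, by raising both constants to $\frac14$. We then close the gap between Theorems~\ref{old1} and~\ref{old2} for bounded level, and also for switchings of small linear size; see Theorem~\ref{Main} in Section 2.2. For these two classes of matrices we prove the $2$-core conjecture whenever $\lambda$ exceeds a constant. We do not exclude mates through arbitrary orthogonal matrices. For $p=\frac12$, that would be Haemers' conjecture.

The new mates come from Godsil--McKay switching~\cite{GM} on four vertices of low degree. Most of the work lies in the converse. Its key step reduces the orthogonal matrix modulo $\mathbb Z$ and treats one prime at a time, which confines the matrix to a few small trees.

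Section 2 contains the deterministic lemmas and the statement of the main theorem, which is proved in Section 3. Section 4 gives an example, and Section 5 lists what remains open.

\section{Preliminaries and main results}
\subsection{Preliminaries}

All graphs are simple, and $A(G)$ is the adjacency matrix of $G$. Let $\mathcal O(G)$ be the set of real orthogonal matrices $Q$ such that $Q^{\T}A(G)Q=A(H)$ for some graph $H$. If $H\not\cong G$, we call $H$ a mate of $G$ \emph{through} $Q$. The matrix $Q$ is \emph{regular} if it fixes the all-one vector. It then commutes with the all-one matrix $J$, so the mate is a generalized one.

The rows of $Q$ are indexed by the vertices of $G$. A vertex is \emph{fixed} if its row contains an entry $\pm1$, and \emph{moved} otherwise. Let $X(Q)$ be the set of moved vertices.

\begin{lemma}\label{normal}
Let $Q^{\T}A(G)Q=A(H)$ with $Q$ orthogonal, and let $X=X(Q)$. After relabelling $H$, the same equation holds for an orthogonal matrix $Q_X\oplus I$, where $Q_X$ is indexed by $X$. In particular, $H\cong G$ if $X=\emptyset$.
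\end{lemma}
\begin{proof}
Relabel $H$ so that $Q_{uu}=\epsilon_u\in\{\pm1\}$ for each fixed vertex $u$. For fixed $u,v$ we have $(A(H)^m)_{uv}=\epsilon_u\epsilon_v(A(G)^m)_{uv}$ for all $m$. Both matrices are nonnegative, so $\epsilon_u=\epsilon_v$ whenever $u$ and $v$ lie in the same component of $G$. Negating all rows of $Q$ that belong to one component does not change $Q^{\T}A(G)Q$. Hence all the signs can be made positive.
\end{proof}

As in \cite{BW}, conjugation by $Q_X\oplus I$ is called a \emph{switching of size} $|X|$.

\begin{definition}[cf. Fast and Hicks~\cite{FH}]
A set $X$ of vertices is a fort if no vertex outside $X$ has exactly one neighbour in $X$.
\end{definition}

A union of forts is a fort. Let $G_X$ be the subgraph consisting of $X$, the neighbours of $X$, and all edges with an end in $X$. A nonempty fort $Y$ is \emph{connected} if $G_Y$ is connected. The components of $G_X$ divide a fort $X$ into connected forts, called its \emph{pieces}.

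The \emph{support} of a family of vectors is the union of their supports. For $Q\in\mathcal O(G)$, let $\Gamma(Q)$ be the closed subgroup of $(\mathbb R/\mathbb Z)^{V(G)}$ generated by the columns of $Q$.

\begin{lemma}\label{support}
The support of an $A(G)$-invariant subgroup of $(\mathbb R/\mathbb Z)^{V(G)}$ is a fort. The group $\Gamma(Q)$ is $A(G)$-invariant and has support $X(Q)$.
\end{lemma}
\begin{proof}
Suppose that a vertex $z$ outside the support has a unique neighbour $x$ in it. Choose $u$ in the subgroup with $u_x\ne0$. Then $(A(G)u)_z=u_x\ne0$, a contradiction. The invariance of $\Gamma(Q)$ follows from $A(G)Q=QA(H)$. Finally, a row of $Q$ is integral exactly when its vertex is fixed.
\end{proof}

\begin{definition}
A tripod of $G$ consists of seven distinct vertices $c$, $a_1,a_2,a_3$, $z_1,z_2,z_3$ such that the neighbours of $c$ are exactly $z_1,z_2,z_3$, and the only neighbour of $a_i$ is $z_i$. Its body is $\{c,a_1,a_2,a_3\}$.
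\end{definition}

We do not distinguish tripods that differ by a permutation of the indices. Thus a tripod is determined by its body, which is a connected fort. The vertices $z_i$ may have any number of further neighbours. For this reason tripods survive at densities where the pendant trees of \cite{BW} have disappeared. The next lemma is an instance of Godsil--McKay switching~\cite{GM}.

\begin{lemma}\label{tripod}
A graph with a tripod has a generalized cospectral mate through a regular rational orthogonal matrix of level $2$.
\end{lemma}
\begin{proof}
Let $Q=(\frac12J_4-I_4)\oplus I$, with the first block indexed by the body. The body is an independent set, and $\frac12J_4-I_4$ sends the indicator vector of a two-element subset to that of its complement. So $Q^{\T}A(G)Q=A(H)$, where $H$ is obtained by replacing the neighbours $c,a_i$ of each $z_i$ by the two vertices $a_j$ with $j\ne i$. The graph $H$ has one more isolated vertex than $G$, namely $c$.
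\end{proof}

Call a connected fort $Y$ \emph{basic} if $G_Y$ is a tree and either $|Y|\le3$, or $|Y|=4$ and $G_Y$ has seven vertices.

\begin{lemma}\label{rigid}
Let $Q^{\T}A(G)Q=A(H)$ with $Q$ orthogonal. If every piece of $X(Q)$ is basic and none is the body of a tripod, then $H\cong G$.
\end{lemma}
\begin{proof}
Put $X=X(Q)$. For $z\notin X$, let $N_z$ be the set of neighbours of $z$ in $X$. If $Y$ is a piece, the vertices of the tree $G_Y$ outside $Y$ are pairwise nonadjacent in $G_Y$ and have degree at least two there. Counting edges leaves three possibilities.
\begin{enumerate}
\item[(a)] $Y$ is a component of $G$ isomorphic to $K_1$, $K_2$ or the path $P_3$.
\item[(b)] $Y$ induces $K_2\cup K_1$. There is one outside vertex, adjacent to the $K_1$ and to one end of the $K_2$.
\item[(c)] $Y$ is independent. The nonempty sets $N_z\subseteq Y$ are a single triple, or the edges of a path of length $1$, $2$ or $3$ on $Y$.
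\end{enumerate}
In (c) we have omitted three pairs forming a star, since this is a tripod.

By Lemma~\ref{normal} we may take $Q=Q_X\oplus I$, so that $G-X=H-X$. Let $A_X$ and $B_X$ be the adjacency matrices of the induced subgraphs $G[X]$ and $H[X]$. Let $\nu_z$ be the indicator vector of $N_z$, and define $N'_z$ and $\nu'_z$ in the same way for $H$. Then $B_X=Q_X^{\T}A_XQ_X$ and $\nu_z'=Q_X^{\T}\nu_z$. Hence
\begin{equation}\label{walks}
(\nu'_z)^{\T}B_X^m\nu'_w=\nu_z^{\T}A_X^m\nu_w\qquad(m\ge0,\ z,w\notin X).
\end{equation}
The graph $H[X]$ is cospectral with $G[X]$ and has spectral radius at most $\sqrt2$. Its components are therefore copies of $K_1$, $K_2$ and $P_3$, in the same numbers as for $G[X]$. Each $\nu_z$ is orthogonal to the $\sqrt2$-eigenspace of $A_X$, so each $\nu_z'$ is orthogonal to that of $B_X$. As $\nu_z'$ is nonnegative, $N_z'$ meets no copy of $P_3$.

For a piece $Y$ of type (b) or (c), let $Y'$ be the union of the components of $H[X]$ that meet a set $N_z'$ with $\emptyset\ne N_z\subseteq Y$. By Eq.~\eqref{walks}, different pieces give disjoint sets $Y'$.

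In case (b), Eq.~\eqref{walks} gives $|N'_z|=2$ and $\|B_X\nu_z'\|^2=1$. Thus $N_z'$ consists of an isolated vertex of $H[X]$ and one end of a $K_2$. In case (c), it gives $B_X\nu_z'=0$, so $Y'$ consists of isolated vertices of $H[X]$. Moreover, the sets $N'_z$ have the same sizes and pairwise intersection sizes as the sets $N_z$. These numbers determine each family in (c) up to renaming its points.

In both cases there is a bijection $Y\to Y'$ that preserves adjacency, including adjacency to each vertex outside $X$. The remaining vertices of $X$ form components $K_1$, $K_2$ and $P_3$ of $G$ and of $H$, in equal numbers. Matching these completes an isomorphism.
\end{proof}

From now on, $\cG=G(n,p)$ has vertex set $V$, the graph $\cC$ is its largest component, and $\cK$ is the $2$-core of $\cC$. Thus $\cK$ is obtained from $\cC$ by repeatedly deleting vertices of degree less than two. We use two known facts.

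\begin{lemma}[Van de Berg and Van Werde~\cite{BW}]\label{cited}
Suppose that $\liminf\lambda>1$.\\
(i) Let $T$ be a fixed rooted tree with $t\ge2$ vertices. If $\lambda\le\frac{\log n}{t-1}+\log\log n-h(n)$ with $h(n)\to\infty$, then whp $\cC$ contains a copy of $T$ that is attached to the rest of $\cC$ only at its root.\\
(ii) Let $m$ be fixed and $\lambda=o(n^{1/(2m+2)})$. Then whp every graph obtained from $\cK$ by a switching of size at most $m$ is isomorphic to $\cK$.
\end{lemma}

\subsection{Main Results}

\begin{definition}
An orthogonal matrix $Q$ is $k$-sparse if every row and every column has at most $k$ nonzero entries. It is $k$-elementary if it is $k$-sparse or if $|X(Q)|\le n/1000$.
\end{definition}

A rational orthogonal matrix of level at most $\ell$ is $\ell^2$-sparse, because its nonzero entries have absolute value at least $1/\ell$. In general, a $k$-elementary matrix may have irrational entries.

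\begin{theorem}\label{Main}
Fix $k\ge4$. Let $p=\lambda/n\le\frac12$ and $\mu=\frac16n\lambda^6e^{-4\lambda}$.\\
(i) Suppose that $\liminf\lambda>1$, and let $G$ be $\cG$ or $\cC$. Then
\[
\Pr(G\text{ has a mate through a $k$-elementary matrix})=1-e^{-\mu}+o(1).
\]
The same formula holds for generalized mates through regular rational orthogonal matrices of level $2$.\\
(ii) There is a constant $\lambda_0=\lambda_0(k)$ such that, if $\lambda\ge\lambda_0$, then whp $\cK$ has no mate through a $k$-elementary matrix.
\end{theorem}

Evaluating $\mu$ gives the threshold.

\begin{corollary}\label{threshold}
Fix $\ell\ge2$. Suppose that $\liminf\lambda>1$ and $\lambda\le n/2$, and write
\[
\lambda=\tfrac14(\log n+6\log\log n+x_n).
\]
The probability that $\cG$ has a mate through a rational orthogonal matrix of level at most $\ell$ tends to
\[
\begin{cases}
1&\text{if }x_n\to-\infty,\\
1-\exp(-e^{-x}/24576)&\text{if }x_n\to x\in\mathbb R,\\
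0&\text{if }x_n\to+\infty.
\end{cases}
\]
The same holds for $\cC$, and for generalized mates.
\end{corollary}

In particular, neither bound in Theorem~\ref{old1} is sharp.

\section{Proof of Theorem~\ref{Main}}

\subsection{Main ideas}

A fixed set of $j$ vertices is a fort with probability about $e^{-j\lambda}$. Near the threshold, the small connected forts are therefore all basic, and Lemma~\ref{rigid} applies to them. Large forts are plentiful, however, so Lemma~\ref{support} alone does not bound $X(Q)$. We first show that a sparse matrix moves at most $n/1000$ vertices. We then use $\Gamma(Q)$ to pass from this linear bound to small forts. Explaining degeneracies of a sparse random matrix by small sets of vertices follows the approach of Costello and Vu~\cite{CV} to its rank.

In Sections 3.2--3.4 we assume that $\lambda_0\le\lambda\le n/2$, where $\lambda_0=\lambda_0(k)\ge500$ is sufficiently large. We put
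\[
b=\frac1{4p}=\frac n{4\lambda}\le\frac n{2000}.
\]
It suffices to prove each limit along a subsequence of any given subsequence. We may therefore treat different ranges of $\lambda$ separately.

\subsection{Small forts}

\begin{lemma}\label{count}
For $1\le j\le1/p$, the following hold.\\
(i) The expected number of connected forts of $\cG$ of size $j$ is at most $ne^{-\lambda j/5}$.\\
(ii) The expected number of such forts $Y$ for which $\cG_Y$ contains a cycle is at most $e^{-\lambda j/5}$.

If $\lambda\le6\log n$, then the following hold as well.\\
(iii) For fixed $j_1,\ldots,j_r$, the expected number of tuples of connected forts $Y_i$ with $|Y_i|=j_i$ and with vertex-disjoint graphs $\cG_{Y_i}$ is $O\big(\prod_i n\lambda^{2j_i-2}e^{-j_i\lambda}\big)$.\\
(iv) The expected number of connected forts $Y$ of size four for which $\cG_Y$ is a tree with at most six vertices is $O(n\lambda^5e^{-4\lambda})$.
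\end{lemma}
\begin{proof}
Let $Y$ be a connected fort of size $j$. Take a spanning tree of $\cG_Y$ and delete its leaves outside $Y$. The resulting tree has $t$ vertices, where $t-1\ge2(t-j)$, so $t\le2j-1$. If $\cG_Y$ contains a cycle, we can start instead from a connected spanning subgraph with exactly one cycle. This gives a connected graph with $t\le2j$ vertices and $t$ edges.

In either case there are at most $\binom nt2^tt^t\le(2en)^t$ choices for this subgraph together with $Y$. Its edges are present with probability $p^{t-1}$ or $p^t$, respectively. Independently, the probability that none of the other vertices has exactly one neighbour in $Y$ is
\begin{equation}\label{nofort}
\big(1-jp(1-p)^{j-1}\big)^{n-t}\le e^{-\lambda j/4}.
\end{equation}
Here we used $(1-p)^{j-1}\ge1/e$ and $t\le n/4$. For large $\lambda_0$,
\[
\sum_{t\le2j}(2e\lambda)^te^{-\lambda j/4}\le e^{-\lambda j/5},
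\]
which proves (i) and (ii).

If $j$ is fixed and $\lambda\le6\log n$, the left side of Eq.~\eqref{nofort} is $(1+o(1))e^{-j\lambda}$. Trees with $t$ vertices then contribute $O(n\lambda^{t-1}e^{-j\lambda})$, which gives (iv). For (iii), choose one tree for each $Y_i$ and apply the same estimate to the fort $\bigcup_iY_i$.
\end{proof}

\begin{lemma}\label{degrees}
Put $D=20k^6$. Whp, for each $G\in\{\cG,\cC,\cK\}$, fewer than $b$ vertices of $V$ lie outside $G$ or have degree at most $D$ in $G$.
\end{lemma}
\begin{proof}
Let $b\le s\le n/2$. The number of edges leaving a given $s$-set is binomial with mean at least $\lambda s/2$. By Chernoff's inequality, it is at most $Ds$ with probability at most $e^{-\lambda s/16}$. There are at most $(4e\lambda)^s$ such sets, and $\lambda s\ge n/4$. So whp more than $D|S|$ edges leave every set $S$ with $b\le|S|\le n/2$.

In particular, no union of components has size in $[b,n/2]$, and hence fewer than $b$ vertices lie outside $\cC$. List the vertices in the statement in the following order: those outside $\cC$ (if $G\ne\cG$), then those of $\cC$ outside $\cK$ in their order of deletion (if $G=\cK$), and finally those of degree at most $D$ in $G$. If the list had at least $b$ entries, at most $D\lceil b\rceil$ edges would leave its first $\lceil b\rceil$ entries. This is a contradiction.
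\end{proof}

Let $X_0(G)$ be the union of all forts of $G$ with at most $2b$ vertices. Let $W$ be the sum of the sizes of the connected forts $Y$ of $\cG$ such that $|Y|\le1/p$ and $\cG_Y$ contains a cycle. By Lemma~\ref{count}~(ii),
\begin{equation}\label{W}
\mathbb EW\le2e^{-\lambda/5}.
\end{equation}

\begin{lemma}\label{small}
Suppose that $G=\cK$, or that $G\in\{\cG,\cC\}$ and $\lambda\ge\frac16\log n$. Then whp $|X_0(G)|\le b$, and $X_0(G)$ together with its neighbours has $o(n)$ vertices. Moreover, whp $|X_0(\cK)|\le W$.
\end{lemma}
\begin{proof}
Let $X$ be a fort of $\cK$ with $|X|\le2b$. Add to it all trees of $\cC$ that hang from vertices of $X$. The resulting set is a fort of $\cG$, and by Lemma~\ref{degrees} it has at most $3b\le1/p$ vertices. For each of its pieces $Y$, the graph $\cG_Y$ contains a component of $\cK_X$. That component has minimum degree at least two, so it contains a cycle. This proves $|X_0(\cK)|\le W$.

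Every fort of $\cC$ is a fort of $\cG$. Lemma~\ref{count}~(i) thus gives $\mathbb E|X_0(G)|\le2ne^{-\lambda/5}$ for $G\in\{\cG,\cC\}$. Now apply Markov's inequality to this bound or to Eq.~\eqref{W}. If $\lambda>6\log n$, then $X_0(G)$ is empty whp. Otherwise, whp $|X_0(G)|\le n^{0.97}\le b$ and all degrees in $\cG$ are at most $\log^2n$.
\end{proof}

\subsection{The case that $Q$ is sparse}

For large $\lambda$, the next proof is a union bound of the kind used by Wang and Zhao~\cite{WZ}. For small $\lambda$, we count pairs of edges that must be present.

\begin{lemma}\label{sparse}
Whp, for each $G\in\{\cG,\cC,\cK\}$, every $k$-sparse $Q\in\mathcal O(G)$ satisfies $|X(Q)|\le n/1000$.
\end{lemma}
\begin{proof}
Let $X=X(Q)$ and $s=|X|\ge1$. Write $u\approx u'$ if $u=u'$ or if some column of $Q$ is nonzero in both rows $u$ and $u'$. Each vertex is related to at most $k^2$ vertices, and a vertex outside $X$ is related only to itself. For given $s$, there are thus at most $n^{k^2s}$ possibilities for $(X,\approx)$.

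Call two distinct pairs of vertices \emph{partners} if they can be written as $\{u,v\}$ and $\{u',v'\}$ with $u\approx u'$ and $v\approx v'$. A pair has fewer than $k^4$ partners, and the partners of a pair meeting $X$ also meet $X$. We claim that
\begin{equation}\label{partner}
\text{every edge $uv$ of $G$ with $u\in X$ and $u\not\approx v$ has a partner that is an edge.}
\end{equation}
Indeed, choose $i,j$ with $Q_{ui}Q_{vj}\ne0$. The sum
\[
\sum_{u',v'}Q_{u'i}A(G)_{u'v'}Q_{v'j}
\]
is an integer, while its term with $(u',v')=(u,v)$ has absolute value strictly between $0$ and $1$. So another term is nonzero. It is not the term with $(u',v')=(v,u)$, since $u\not\approx v$. This proves the claim.

First let $\lambda>\log^2n$. Then whp $\cG$ is connected with minimum degree at least two, so $G=\cG$. Fix $(X,\approx)$. At least $s(n-k^2)/2$ pairs $\{u,v\}$ meet $X$ and satisfy $u\not\approx v$. We can greedily select a proportion $k^{-8}$ of them so that the sets consisting of a selected pair and its partners are disjoint. Independently, each selected pair is an edge with no partner edge with probability at least $p2^{-k^4}$. Hence \eqref{partner} has probability at most $e^{-c\lambda s}$, where $c=c(k)>0$. Since $\sum_{s\ge1}n^{k^2s}e^{-c\lambda s}=o(1)$, whp $X(Q)$ is empty for all such $Q$.

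Now let $\lambda\le\log^2n$, and again fix $(X,\approx)$. Suppose that at least $4k^6s$ edges of $\cG$ meet $X$ and have a partner edge. A maximal matching in the partner relation then gives $t=2k^2s$ couples of partner edges, with no edge used twice. There are at most $snk^4$ possible couples, so this event has probability at most
\[
\binom{snk^4}{t}p^{2t}\le\Big(\frac{ek^2\lambda^2}{2n}\Big)^{2k^2s}.
\]
After multiplication by $n^{k^2s}$, these bounds sum to $o(1)$ over $s\ge1$. So whp the event occurs for no $(X,\approx)$.

At most $k^2s$ edges have related ends. By \eqref{partner}, at most $5k^6s$ edges of $G$ therefore meet $X$. Thus at least half of the vertices in $X$ have degree at most $20k^6$ in $G$. Lemma~\ref{degrees} gives $s<2b\le n/1000$.
\end{proof}

\subsection{The case that $Q$ moves at most $n/1000$ vertices}

We need a statement that holds modulo all primes at once. As in the work of Nguyen and Wood~\cite{NW}, one part of the randomness is used to produce a short list of exceptional primes, and the rest is used to treat them.

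\begin{lemma}\label{primes}
Whp the following holds for all $U,S\subseteq V$ with $|U|,|S|\le n/1000$ and all primes $q$. The space of solutions $u\in\mathbb F_q^U$ of
\begin{equation}\label{system}
\sum_{x\in U}A(\cG)_{zx}u_x=0\qquad(z\notin U\cup S)
\end{equation}
has support of size at most $b$.
\end{lemma}
\begin{proof}
Fix $U$ and $S$, and split the other vertices into sets $F_1,F_2$ of size at least $0.49n$. The equations belonging to different vertices $z$ are independent random equations. Fix a field and reveal the equations of one of the sets $F_i$ one at a time.

Suppose that the current solution space has support of size greater than $b$. Choose a set $T$ of $j=\lfloor b\rfloor+1$ vertices in this support. Condition on the neighbours of the next vertex $z$ in $U\setminus T$. If the equation given by these neighbours fails on the current space, the dimension drops when $z$ has no neighbour in $T$. If it holds on the whole space, the dimension drops when $z$ has exactly one neighbour in $T$. So the dimension drops with probability at least
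\[
\min\{(1-p)^j,\ jp(1-p)^{j-1}\}\ge\tfrac16,
\]
because $(1-p)^{j-1}\ge\frac34$, $jp\ge\frac14$ and $p\le\frac12$. The dimension can drop at most $n/1000$ times. By Chernoff's inequality, the final support exceeds $b$ with probability at most
\[
\Pr\big(\mathrm{Bin}(|F_i|,\tfrac16)\le n/1000\big)\le e^{-n/30}.
\]

Apply this first to $F_1$, over $\mathbb Q$. Let $d$ be the last nonzero invariant factor in the Smith normal form of the coefficient matrix, with $d=1$ if the matrix is zero. If $q\nmid d$, the Smith normal form shows that every solution modulo $q$ is the reduction of an integral solution. The bound over $\mathbb Q$ then gives the bound over $\mathbb F_q$.

The integer $d$ divides a nonzero minor, so $d\le n^{n/2}$ and $d$ has at most $n^2$ prime factors. These primes depend only on the equations of $F_1$. For each of them, apply the preceding estimate to $F_2$, over $\mathbb F_q$.

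The conclusion thus fails for a given $(U,S)$ with probability at most $(1+n^2)e^{-n/30}$. There are at most $(1000e)^{n/500}\le e^{n/50}$ pairs $(U,S)$, which completes the proof.
\end{proof}

\begin{lemma}\label{confine}
Under the hypothesis of Lemma~\ref{small}, whp every $k$-elementary $Q\in\mathcal O(G)$ satisfies $X(Q)\subseteq X_0(G)$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmas~\ref{degrees}--\ref{primes}. Write $A=A(G)$, $X=X(Q)$, $X_0=X_0(G)$ and $\Gamma=\Gamma(Q)$. By Lemma~\ref{sparse}, $|X|\le n/1000$. Consider the closed $A$-invariant subgroup
\[
\Gamma_0=\{u\in\Gamma: A^mu\text{ vanishes outside }X_0\text{ for all }m\ge0\}.
\]
By Lemma~\ref{support}, it suffices to show that $\Gamma=\Gamma_0$.

Suppose not. Then $\Gamma/\Gamma_0$ is a nontrivial product of a torus and a finite abelian group, so it has an element of some prime order $q$. Hence the $A$-invariant group
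\[
\Gamma_1=\{u\in\Gamma: qu\in\Gamma_0\}
\]
strictly contains $\Gamma_0$.

Let $U=X\setminus X_0$. Let $S$ consist of $X_0$, its neighbours, and the vertices outside $G$. By Lemmas~\ref{degrees} and~\ref{small}, $|S|\le b+o(n)\le n/1000$. If $u\in\Gamma_1$, the coordinates of $u$ on $U$ lie in $q^{-1}\mathbb Z/\mathbb Z\cong\mathbb F_q$. A vertex $z\notin U\cup S$ is a fixed vertex of $G$, so $(Au)_z=0$. Also, $z$ has no neighbour in $X_0$, and $G$ is an induced subgraph of $\cG$. Therefore the restriction of $u$ to $U$ solves Eq.~\eqref{system}.

By Lemma~\ref{primes}, the support of $\Gamma_1$ has at most $b+|X_0|\le2b$ vertices. It is a fort of $G$ by Lemma~\ref{support}, so it lies in $X_0$. Since $\Gamma_1$ is $A$-invariant, we get $\Gamma_1=\Gamma_0$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}\label{poisson}
Let $\frac16\log n\le\lambda\le6\log n$, and let $Z$ be the number of tripods of $\cG$. Then $\Pr(Z=0)=e^{-\mu}+o(1)$, and whp all tripods lie in $\cC$.
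\end{lemma}
\begin{proof}
Fix $r\ge1$, and write $(n)_r$ for the falling factorial. The expected number of ordered $r$-tuples of vertex-disjoint tripods is
\[
6^{-r}(n)_{7r}\,p^{6r}(1-p)^{4rn-O(1)}=(1+o(1))\mu^r.
\]
For any other $r$-tuple of distinct tripods, the union of the bodies is a fort with at most $r-1$ pieces. Each piece has at least four vertices, and some piece has at least five. Each such fort arises from $O(1)$ tuples. By Lemma~\ref{count}~(iii), the expected number of these tuples is at most $(1+\mu)^{r-1}\lambda^{O(1)}e^{-\lambda}$. Hence
\[
\mathbb E(Z)_r=(1+o(1))\mu^r+o\big((1+\mu)^{r-1}\big).
\]
If $\mu$ has a finite limit, the method of moments shows that $Z$ converges to a Poisson variable with that mean. If $\mu\to\infty$, Chebyshev's inequality gives $Z>0$ whp. This proves the first assertion.

By Lemma~\ref{degrees}, whp each component other than $\cC$ is a connected fort with fewer than $b$ vertices. Whp no such fort has seven or more vertices. Indeed, Lemma~\ref{count}~(i) excludes the sizes $j\ge31$, and Lemma~\ref{count}~(iii) excludes $7\le j\le30$. A tripod has seven vertices, all in one component, so it lies in $\cC$.
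\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}~(i)]
Let $E_1$ be the event that $G$ has a tripod. Let $E_2$ be the event that it has a mate through a regular rational orthogonal matrix of level $2$, and $E_3$ the event that it has a mate through a $k$-elementary matrix. By Lemma~\ref{tripod} and $k\ge4$, we have $E_1\subseteq E_2\subseteq E_3$.

If $\lambda\le\frac16\log n$, then $\mu\to\infty$. Apply Lemma~\ref{cited}~(i) to the seven-vertex tree with edges $cz_i$ and $z_ia_i$, rooted at $z_1$. This shows that $E_1$ holds whp.

If $\lambda>6\log n$, then $\mu\to0$, and whp $X_0(G)=\emptyset$ by Lemma~\ref{count}~(i). Lemmas~\ref{confine} and~\ref{normal} give $\Pr(E_3)=o(1)$.

In the remaining range, $\Pr(E_1)=1-e^{-\mu}+o(1)$ by Lemma~\ref{poisson}. This suffices if $\mu\to\infty$, so assume that $\mu=O(1)$. We claim that whp every connected fort $Y$ of $\cG$ with $|Y|\le1/p$ is basic. By Eq.~\eqref{W}, whp each $\cG_Y$ is a tree. Sizes $j\ge31$ are excluded by Lemma~\ref{count}~(i). By Lemma~\ref{count}~(iii), the expected number with $5\le j\le30$ is at most $\mu\lambda^{O(1)}e^{-\lambda}=o(1)$. By Lemma~\ref{count}~(iv), the expected number with $j=4$ whose tree has at most six vertices is $O(\mu/\lambda)=o(1)$. Such a tree never has more than seven vertices, so the claim follows.

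By Lemmas~\ref{support}, \ref{small} and~\ref{confine}, whp $X(Q)$ is a fort of size at most $b$ for every $k$-elementary $Q\in\mathcal O(G)$. All its pieces are then basic. If $G$ has no tripod, Lemma~\ref{rigid} shows that $Q$ gives no mate. Thus $\Pr(E_3\setminus E_1)=o(1)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}~(ii)]
By Lemmas~\ref{small} and~\ref{confine}, whp every $k$-elementary $Q\in\mathcal O(\cK)$ satisfies $|X(Q)|\le W$. If $\lambda\to\infty$, then $W=0$ whp by Eq.~\eqref{W}, and Lemma~\ref{normal} applies.

Suppose that $\lambda$ is bounded, and fix $m$. By Eq.~\eqref{W}, $\Pr(W>m)\le1/m$. When $|X(Q)|\le m$, Lemma~\ref{normal} shows that a mate through $Q$ is obtained by a switching of size at most $m$. By Lemma~\ref{cited}~(ii), whp there is no such mate. So the probability of a mate through a $k$-elementary matrix is at most $1/m+o(1)$. Since $m$ is arbitrary, the result follows.
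\end{proof}

\section{An example}

Let $G$ be the graph on the seven vertices of a tripod in which $z_1,z_2,z_3$ form a triangle. With the vertices ordered as $c,a_1,a_2,a_3,z_1,z_2,z_3$,
\[
A(G)=\begin{pmatrix}O&N\\N^{\T}&J_3-I_3\end{pmatrix},\qquad
N=\begin{pmatrix}1&1&1\\1&0&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
The matrix of Lemma~\ref{tripod} replaces $N$ by
\[
N'=(\tfrac12J_4-I_4)N=\begin{pmatrix}0&0&0\\0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
Both graphs have characteristic polynomial $x(x^2-2x-4)(x^2+x-1)^2$, and only the first is connected.

The same replacement works after $z_1,z_2,z_3$ are joined in any way to any other graph. It uses the fact that three pairs meeting pairwise in one point can form either a star or a triangle. Only four vertices need to have small degree, which accounts for the constant $\frac14$ in Corollary~\ref{threshold}.

\section{Conclusions}

We have shown that $G(n,\lambda/n)$ and its largest component keep their generalized cospectral mates until $\lambda$ reaches $\frac14\log n+\frac32\log\log n$. This is the exact threshold for mates of bounded level and for switchings of size at most $n/1000$. In the critical window, whp such a mate exists precisely when the graph has a tripod.

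Two problems remain. We expect Theorem~\ref{Main}~(i) to hold with no restriction on the orthogonal matrix, but we have proved only the lower bound in that generality. Also, our constant $\lambda_0(k)$ grows with $k$. It would be interesting to prove Theorem~\ref{Main}~(ii) for every fixed $\lambda>1$, as the conjecture in \cite{BW} predicts.

\end{document}
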